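# Faltings heights and the Mumford–Tate conjecture for arbitrary Shimura types

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Vasiu proved the Mumford–Tate conjecture for abelian varieties $A$ whose adjoint Mumford–Tate groups have simple factors of certain Shimura types. We show that factors of any type can be allowed, provided each has more than $\exp(C\max\{1,h(A)\})$ Galois conjugates. Here $h(A)$ is the stable Faltings height and $C$ depends only on $g=\dim A$. The criterion comes from a count made over all number fields at once: the conjecture fails for at most $e^{CB}$ principally polarized abelian varieties of dimension $g$, height at most $B$ and simple adjoint group. One such counterexample would produce at least $e^{B/g}$ of them for all large $B$.

Key words: abelian and Shimura varieties, Galois representations, heights, Hodge–Tate periods.

MSC 2020: 11G10, 11G18, 11G50, 14G35.

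**Contents**

§1. Introduction
§2. Some complements on heights
§3. Good primes and good subgroups
§4. The basic techniques
§5. Some conclusions
References

## §1. Introduction

**1.1. An approach.** Let $A$ be an abelian variety of dimension $g\ge1$ over a number field $E\subset\overline{\mathbb Q}\subset\mathbb C$. Put $L_A:=H_1(A(\mathbb C),\mathbb Z)$, and let $H_A$ be the Mumford–Tate group. For a prime $p$, let $G_{\mathbb Q_p}(A)$ be the identity component of the Zariski closure of the Galois image in $GL(L_A\otimes\mathbb Q_p)$. Neither group changes when $E$ is enlarged. One has $G_{\mathbb Q_p}(A)\subset H_{A,\mathbb Q_p}$ by [De2], and the Mumford–Tate conjecture predicts equality.

We treat all abelian varieties of height at most $B$ together. Let $S$ be a subvariety of degree $D$ of the moduli space. The argument has five steps.

**S1.** We find a prime $p\le CD^C$ at which the monodromy of $S$ behaves well integrally (3.3).

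**S2.** Suppose the Galois group of a fibre $A_s$ does not map onto the adjoint monodromy group of $S$. Then a positive proportion of the Hodge–Tate periods of $A_s$ satisfy an equation of bounded degree over $\mathbb Z_p$ (4.3).

**S3.** Written as a determinant, this equation defines a finite subgroup of a power of $A_s$. The quotient has smaller Faltings height than it has at typical points of $S$ (3.4 and 4.2).

**S4.** The points with such a deficit lie on a hypersurface of degree at most $(De^B)^C$ which does not contain $S$ (2.3 and 4.4).

**S5.** We use induction on $\dim S$ (5.1).

**1.2. Conventions and notations.** Unless stated otherwise, $C$ is a positive constant which depends only on $g$ and may change from line to line. Varieties are over $\overline{\mathbb Q}$. The degree of a subvariety of a projective space is that of its closure. We write $h$ for the absolute logarithmic Weil height of a point, and also for the stable Faltings height of an abelian variety. Put $h^+(A):=\max\{1,h(A)\}$. A *torsion point* of $\mathbb A^d$ is a point whose coordinates are roots of unity.

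Write the adjoint Shimura pair of $A$ as a product of simple ones,
$$(H_A^{\rm ad},X_A^{\rm ad})=\prod_{j\in J}(H_j,X_j).$$
The Hodge structure $\mathfrak h_j:=\operatorname{Lie}(H_j)$ is the Betti realization of an abelian motive over $\overline{\mathbb Q}$ whose Mumford–Tate group is $H_j$ (see [De2]). Let $\deg(H_j)$ be the number of isomorphism classes among the Betti realizations of the $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$-conjugates of this motive.

We call $H_j$ *defective* if $G_{\mathbb Q_p}(A)$ does not map onto $H_{j,\mathbb Q_p}$. This is independent of $p$, and the conjecture holds for $A$ if and only if no factor is defective (see 4.1.2).

**1.3. The main results.** Call a type of simple adjoint Shimura pairs *settled* if the conjecture holds for all abelian varieties whose adjoint pair is simple of that type. The types of Vasiu's theorem are settled ([Va1, Theorem 1], in final form [Va2, Theorem 1.3.4]). They include the non-special $A_n$ types, $B_n$, $D_n^{\mathbb R}$, $C_n$ with $n$ odd, and some of the $D_n^{\mathbb H}$ types.

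**Theorem 1.** *There is $C=C(g)$ with the following property. The Mumford–Tate conjecture holds for $A$ if for each $j\in J$ one of the following conditions holds:*

**a)** *$(H_j,X_j)$ is of a settled type;*

**b)** *$(H_j,X_j)$ is of any type, and $\deg(H_j)>\exp(Ch^+(A))$.*

*If $H_A^{\rm ad}$ is simple and $A$ is principally polarized, it suffices that the field of moduli of the polarized variety has degree greater than $\exp(Ch^+(A))$.*

**Theorem 2.** *There is $C=C(g)$ such that the following hold for every $B\ge1$.*

**a)** *As $A$ runs through all $g$-dimensional abelian varieties over $\overline{\mathbb Q}$ with $h(A)\le B$, the Hodge structures $\mathfrak h_j$ of the defective factors fall into at most $e^{CB}$ isomorphism classes.*

**b)** *Let $N_g(B)$ be the number of principally polarized $g$-dimensional abelian varieties over $\overline{\mathbb Q}$, up to isomorphism, which have $h(A)\le B$, have $H_A^{\rm ad}$ simple, and violate the conjecture. Then $N_g(B)\le e^{CB}$.*

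*Moreover, either $N_g$ is identically zero, or $N_g(B)\ge e^{B/g}$ for all large $B$.*

Both theorems follow from a covering statement. Let $\mathcal M$ be a connected component of the moduli scheme of principally polarized abelian varieties of dimension $g$ with level 3 structure, embedded in a projective space as in 2.2. Let $S\subset\mathcal M$ be irreducible and closed. We call $s\in S(\overline{\mathbb Q})$ *$p$-full in $S$* if $s$ is a smooth point of $S$ and $G_{\mathbb Q_p}(A_s)$ maps onto the adjoint algebraic monodromy group of $S$ (see 3.1).

**Theorem 3.** *For every $B\ge1$ there is a finite set $\mathcal S$ of irreducible closed subvarieties of $\mathcal M$, with a prime $p_S$ for each $S\in\mathcal S$, such that*
$$\sum_{S\in\mathcal S}\deg S\le e^{CB},$$
*and such that every $s\in\mathcal M(\overline{\mathbb Q})$ with $h(A_s)\le B$ is $p_S$-full in some $S\in\mathcal S$.*

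**Sample (see 5.5).** *Let $S\subset\mathcal M$ be an irreducible curve whose generic adjoint Mumford–Tate group is simple, of any type. Let $f$ be a non-constant rational function on $S$. For all but finitely many $s$ such that $f(s)$ is a root of unity or a root of $2$, the variety $A_s$ has the generic adjoint group and satisfies the conjecture.*

**1.4. Comments.** The results of Pink [Pi] and Vasiu [Va1], [Va2] restrict the dimension, the endomorphisms or the Shimura type. Commelin [Co2] showed that the conjecture is stable under products.

For arbitrary types, the closest earlier results known to us bound the degree of the ground field. Specialization arguments of Serre and Noot [No] give the conjecture outside thin sets of rational points in suitable families. Cadoret and Tamagawa [CT] showed that an abelian scheme over a curve has only finitely many fibres of bounded degree with non-generic $p$-adic monodromy. Baldi, Binyamini and Urbanik [BBU] obtained density results beyond abelian motives. Theorems 2 and 3 impose no bound on the degree and allow bases of any dimension.

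We do not prove the full conjecture. Condition b) of Theorem 1 says nothing about abelian varieties over $\mathbb Q$, for instance. The last sentence of Theorem 2 shows that the exponential shape of the bound is the limit of counting: an estimate $N_g(B)\le e^{o(B)}$ would already force $N_g=0$.

**1.5. On techniques.** Comparing the flag varieties of the Galois group and of the Mumford–Tate group is an idea of [Va1, 5.1.1]. The variation of the height under isogenies goes back to Faltings [Fa] and Raynaud [Ra]. It was studied over $\overline{\mathbb Q}$ by Mocz [Mo] and by Kisin and Mocz [KM].

Lemma 2.3 is an elementary quantitative form of Zhang's inequality on essential minima [Zh]. Lemma 3.4 adapts Valiant's determinantal representations [Val]. The prime in 3.3 is chosen by the method usual in quantitative strong approximation.

## §2. Some complements on heights

**2.1. Polynomials and subspaces.** The norm $|f|_v$ and the height $h(f)$ of a non-zero polynomial are those of its vector of coefficients, the height being projective. We use two standard facts ([BG, 1.6 and 2.8]).

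**a)** If $f=f_1\cdots f_k$, then $|f|_v=\prod|f_i|_v$ at finite places. At infinite places the two sides differ by a factor of at most $e^{t}$, where $t$ is the sum of the partial degrees of $f$.

**b)** Define the height of a subspace of $\overline{\mathbb Q}^{\,\sigma}$ by its Plücker vector, with Euclidean norms at infinite places. A subspace and its annihilator have the same height. This height is at most the sum of the Euclidean heights of the vectors of any basis.

**2.2. Faltings heights.** We have $h(A\times A')=h(A)+h(A')$ and $h(A)\ge-C$. Also $h(A^\vee)=h(A)$, by [Ra]. We need three further facts.

**a)** Let $f:A_1\to A_2$ be an isogeny of semistable abelian varieties over a number field $K$. Let $\omega_i$ be the module of invariant differentials of the Néron model of $A_i$. Then ([Fa, Lemma 5])
$$h(A_2)=h(A_1)+\tfrac12\log\deg f-\frac{\log\#(\omega_1/f^*\omega_2)}{[K:\mathbb Q]}.$$

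**b)** The coarse moduli variety of principally polarized abelian varieties of a given dimension has a projective embedding by modular forms such that
$$|h(s)-k\,h(A_s)|\le C\log(2+h(s)).$$
Here $k>0$ and $C$ depend only on the dimension ([Fa, Lemma 3], [FC, V.4]). The same holds for $\mathcal M$, whose minimal compactification is finite over the one of level 1. We fix such embeddings.

**c)** If $\mathcal A$ is a polarized abelian scheme over a connected base, then $(\mathcal A\times\mathcal A^\vee)^4$ has a principal polarization. This is Zarhin's trick ([MB, IX.1]).

**2.3. Lemma.** *Fix integers $d,N,c\ge1$ and a real number $\varepsilon>0$. There is $C_1=C_1(d,N,c,\varepsilon)$ with the following property.*

*Let $Y$ be an irreducible variety of dimension $d$, and let $x:Y\to\mathbb A^d$ be dominant of degree $\Delta$. Let $\phi:Y\to\mathbb P^N$ be a morphism such that $h(\phi(y))-c\,h(x(y))$ is bounded above. Then there is a dense open set $U\subset\mathbb A^d$, over which $x$ is finite étale, such that the following holds.*

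*Let $\zeta\in U$ be a torsion point, and let $\theta$ be the mean of $h\circ\phi$ on $x^{-1}(\zeta)$. Suppose that $B\ge1$ and $\theta'\ge0$ satisfy*
$$\theta>(1+\varepsilon)\theta'+C_1B.$$
*Then some non-zero polynomial of degree at most $C_1\Delta^2$ vanishes at $x(y)$ for all $y$ with $h(x(y))\le B$ and $h(\phi(y))\le\theta'$.*

*Proof:* In this proof $C$ depends only on $d,N,c,\varepsilon$. We treat the $N+1$ standard charts separately, shrinking $U$ and multiplying the resulting polynomials. So we may assume that $\phi$ maps to $\mathbb A^N$.

**Step 1.** Let $u=(u_1,\dots,u_N)$ and $z$ be new variables. The characteristic polynomial of $u\cdot\phi$ over $\overline{\mathbb Q}(x,u)$ is $\prod_y(z-u\cdot\phi(y))$, where $y$ runs through the geometric generic fibre of $x$. It is a power of the minimal polynomial. The latter therefore lies in $\overline{\mathbb Q}(x)[u,z]$ and is homogeneous in $(u,z)$ of some degree $\delta$, with $1\le\delta\le\Delta$. Clearing denominators gives an irreducible polynomial $Q(x,u,z)$.

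Choose $U$ so that $x$ is finite étale over $U$ and the coefficient of $z^\delta$ in $Q$ has no zero on $U$. By 2.1 a), for $\xi\in U$ we have
$$\Bigl|h(Q(\xi,\cdot,\cdot))-\frac{\delta}{\Delta}\sum_{x(y)=\xi}h(\phi(y))\Bigr|\le C\delta. \tag{1}$$

The coefficients of $Q$ in $\overline{\mathbb Q}[x]$ are coprime, and they remain so on a general line. On such a line, $h(Q(\xi,\cdot,\cdot))-(\deg_xQ)\,h(\xi)$ is bounded. Letting $h(\xi)\to\infty$ in (1), we get $\deg_xQ\le c\delta$. Taking $\xi=\zeta$ in (1), we then get
$$h(Q)\ge\delta(\theta-C). \tag{2}$$

**Step 2.** Let $a>c$ and $b\ge2$ be integers. Let $\mathcal P$ be the space of polynomials of degree less than $a\delta$ in each $x_i$ and each $u_i$, and of degree less than $b\delta$ in $z$. The multiples of $Q$ in $\mathcal P$ form a space $Q\mathcal P_1$, where $\mathcal P_1$ is spanned by monomials. Put $\sigma:=\dim\mathcal P$ and $\sigma_1:=\dim\mathcal P_1$. Then
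$$\frac{\sigma}{\sigma_1}\le\Bigl(1-\frac ca\Bigr)^{-d-N}\frac b{b-1}.$$
So we can fix first $b$ and then $a$, depending only on $d,N,c,\varepsilon$, such that
$$\frac{\sigma-\sigma_1}{\sigma_1}\le\frac{1+\varepsilon}b. \tag{3}$$

Consider multiplication by $Q$ on $\mathcal P_1$. By 2.1 a), at a finite place it multiplies all norms by $|Q|_v$. At an infinite place all its singular values are at least $e^{-C\delta}|Q|_v$. Hence
$$h(Q\mathcal P_1)\ge\sigma_1\,(h(Q)-C\delta). \tag{4}$$

**Step 3.** Let $\Sigma$ be the set of points $(x(y),u,u\cdot\phi(y))$, where $u$ is a torsion point, $h(x(y))\le B$ and $h(\phi(y))\le\theta'$. The polynomial $Q$ vanishes on $\Sigma$. Evaluation at a point of $\Sigma$ is a linear form on $\mathcal P$ of Euclidean height at most $\delta(b\theta'+CB)$.

Suppose that every element of $\mathcal P$ vanishing on $\Sigma$ is a multiple of $Q$. Then 2.1 b) gives
$$h(Q\mathcal P_1)\le(\sigma-\sigma_1)\,\delta\,(b\theta'+CB).$$
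Together with (2), (3) and (4), this yields $\theta\le(1+\varepsilon)\theta'+CB$. This is excluded when $C_1$ is large.

So some $Q'\in\mathcal P$ vanishes on $\Sigma$ and is not divisible by $Q$. The resultant of $Q$ and $Q'$ with respect to $z$ is a non-zero polynomial in $(x,u)$ of degree at most $C\delta^2$. For each $y$ as above, it vanishes at $(x(y),u)$ for all torsion $u$, and so for all $u$. Any non-zero coefficient of it, as a polynomial in $u$, has the required property. ∎

## §3. Good primes and good subgroups

**3.1. A setting.** Let $S\subset\mathcal M$ be irreducible and closed, of degree $D$, with smooth locus $S^\circ$. Let $L$ be the fibre of the local system $(L_{A_s})$ at a base point of $S^\circ(\mathbb C)$. Let $\Gamma\subset Sp(L)$ be the monodromy group, $M$ its Zariski closure, and $H_S$ the generic Mumford–Tate group.

A *marking* of $s\in S^\circ(\mathbb C)$ is an identification $L_{A_s}=L$ obtained by parallel transport. The markings of $s$ form a $\Gamma$-torsor. As $\Gamma$ lies in the level 3 congruence subgroup, it is neat, and so $M$ is connected.

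The following are standard consequences of the theorem of the fixed part ([De1, §4], [An], [Moo, §3]).

**a)** $M$ is semisimple and normal in $H_S$. So $H_S^{\rm ad}=M^{\rm ad}\times H'$ for some adjoint group $H'$. For every marked point $s$ we have $H_{A_s}\subset H_S$.

**b)** The Hodge cocharacter of every $A_s$ has non-trivial image in each $\mathbb Q$-simple factor of $M^{\rm ad}$.

**c)** $H_{A_s}$ maps onto $H'$. The Hodge structure induced on $\operatorname{Lie}(H')$ depends neither on $s$ nor on its marking.

**d)** If $\dim S>0$, then $M\ne1$.

By a) there is a homomorphism $G_{\mathbb Q_p}(A_s)\to M^{\rm ad}_{\mathbb Q_p}$. Its surjectivity does not depend on the marking, and it is the condition which defines $p$-full points.

**3.2. Lemma.** *There is a form of degree at most $CD$ which vanishes on $S\setminus S^\circ$ but not on all of $S$. In a suitable basis of $L$, the group $\Gamma$ has a symmetric set of generators whose entries have absolute value at most $\exp(CD^C)$.*

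*Proof:* The closure of $S$ is cut out by forms of degree $D$, obtained from general linear projections. They cut it out scheme-theoretically at a general point. A suitable minor $f$ of their Jacobian matrix proves the first assertion. Put $S':=S\setminus\{f=0\}$. The map $\pi_1(S'(\mathbb C))\to\pi_1(S^\circ(\mathbb C))$ is surjective.

Embed complex projective space in a real affine space by the functions $z_i\bar z_j/\|z\|^2$. The open stars of a semialgebraic triangulation give a finite cover of $\mathcal M(\mathbb C)$ by contractible open semialgebraic sets $O_i$. Trivialize the local system on each $O_i$. The transition matrices form a finite symmetric set $\mathcal T$, which is independent of $S$.

By taking sums of squared absolute values, we define $S'(\mathbb C)$ inside $\mathcal M(\mathbb C)$ by one real equation and one real inequality, both of degree at most $CD$. By the Milnor–Thom bound ([BPR, Ch. 7]), the sets $S'(\mathbb C)\cap O_i$ have at most $CD^C$ connected components in total.

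Form a graph with these components as vertices and the components of their pairwise intersections as edges. Each oriented edge carries an element of $\mathcal T$, and $\Gamma$ consists of the products along closed paths based at a fixed vertex. The choice of a spanning tree shows that $\Gamma$ is generated by products of at most $CD^C$ elements of $\mathcal T$. ∎

From now on we put
$$m:=4g\cdot4^g\,(2g)^{g^2}(g^2)!,\qquad V:=(\textstyle\bigwedge^gL)^{\otimes m}.$$
For a prime $p$, let $\mathcal O$ be the ring of integers of $\mathbb C_p$. Its residue field is $\overline{\mathbb F}_p$. Let $r=r(g)\ge3$ be the integer of Lemma 3.4 below.

**3.3. Proposition.** *There is a prime $p$ with $8g^3r\le p\le CD^C$, together with a decomposition*
$$V\otimes\mathcal O=\bigoplus_iU_i\otimes_{\mathcal O}N_i \tag{5}$$
*in which the $U_i$ and $N_i$ are free $\mathcal O$-modules, such that the $\mathcal O$-span of $\Gamma$ in $\operatorname{End}(V\otimes\mathcal O)$ is $\prod_i\operatorname{End}(U_i)$.*

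*Proof:* Let $R$ be the $\mathbb Z$-span of $\Gamma$ in $\operatorname{End}(V)$. As $M$ is semisimple, $R\otimes\mathbb Q$ is a semisimple algebra. So the form $\operatorname{tr}_V(ab)$ is non-degenerate on it.

The algebra $R\otimes\mathbb Q$ has a basis consisting of words of length at most $(\operatorname{rk}V)^2$ in the generators of 3.2. Its Gram determinant is a non-zero integer of absolute value at most $\exp(CD^C)$. By Chebyshev's estimate, some prime $p$ in the stated range does not divide this integer.

For this $p$ the trace form is perfect on $R\otimes\mathbb Z_p$. The radical of $R\otimes\overline{\mathbb F}_p$ lies in the kernel of the trace form, so it is zero. Hence $R\otimes\mathbb F_p$ becomes a product of matrix algebras over some finite field. The matrix units lift to the Witt ring of that field, and they form a basis there by Nakayama's lemma. So $R\otimes\mathcal O$ is a product of matrix algebras, which gives (5). ∎

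**3.4. From equations to subgroups.** Put $L_p:=L\otimes\mathbb Z_p$, and let $F\subset L\otimes\mathbb C_p$ be a subspace of dimension $g$. We use the following notations.

- $[F]\in\bigwedge^gL\otimes\mathcal O$ is a primitive Plücker vector of $F$, and $v(F):=[F]^{\otimes m}$.
- For $P\in\operatorname{Hom}(V,\mathbb Z_p)$, we put $P(F):=P(v(F))$. It is defined up to a unit.
- For a basis $\beta=(\beta_1,\dots,\beta_{2g})$ of $L_p$, we write $[F]_\beta$ for the coefficient of $\beta_1\wedge\dots\wedge\beta_g$ in $[F]$.
- $T_F$ is the image of $L\otimes\mathcal O$ in $(L\otimes\mathbb C_p)/F$. It is free of rank $g$.

For a direct summand $W\subset L_p^r$ of rank $gr$, put
$$\lambda_n(W,F):=\operatorname{length}\operatorname{coker}\bigl(W\otimes\mathcal O\to T_F^r/p^nT_F^r\bigr)\in[0,ngr].$$
Here the length of $\mathcal O/a\mathcal O$ is the valuation of $a$, normalized so that $p$ has valuation 1. Finally, put
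$$\chi(P,\beta,F):=\begin{cases}gr&\text{if }[F]_\beta\text{ is not a unit,}\\ 1&\text{if }[F]_\beta\text{ is a unit and }P(F)\text{ is not,}\\ 0&\text{if both are units.}\end{cases}$$

**Lemma.** *There is $r=r(g)\ge3$ such that the following holds for every prime $p$. Let $\beta$ be a basis of $L_p$, and suppose that $P(F)\ne0$ for some $F$. Then there is a direct summand $W\subset L_p^r$ of rank $gr$ such that, for all $F$ and all $n\ge1$:*

**a)** *$\lambda_n(W,F)\ge n$ if $P(F)=0$;*

**b)** *$\lambda_n(W,F)\le n\,\chi(P,\beta,F)$.*

*Proof:* If $[F]_\beta\ne0$, then $F$ is spanned by the vectors $\beta_j-\sum_iZ_{ij}\beta_{g+i}$, for a unique $g\times g$ matrix $Z$. This matrix is integral if $[F]_\beta$ is a unit. We have
$$P(F)/[F]_\beta^m=c_0+\sum_\kappa c_\kappa\,\kappa(Z),\qquad c_0,c_\kappa\in\mathbb Z_p,$$
where $\kappa=Z_{i_1j_1}\cdots Z_{i_tj_t}$ runs through all monomials of degree $t=t(\kappa)$ between $1$ and $gm$.

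Index the $r$ copies of $L_p$ by the symbols $0$ and $\infty$ and by the pairs $(\kappa,k)$ with $1\le k\le t(\kappa)$. In the copy $0$ put $b_0:=\beta_{g+1}$. In the copy $(\kappa,k)$ put $b_{\kappa,k}:=\beta_{g+i_k}$ and $a_{\kappa,k}:=\beta_{j_k}$. Consider the following vectors.

1. In the copy $\infty$, the vectors $\beta_{g+1},\dots,\beta_{2g}$. In every other copy, the $g-1$ of these which differ from the vector $b$ of that copy.
2. The vectors $b_{\kappa,1}-b_0$, and the vectors $b_{\kappa,k+1}-a_{\kappa,k}$ for $k<t(\kappa)$.
3. The vector $c_0b_0+\sum_\kappa c_\kappa a_{\kappa,t(\kappa)}$.

There are $g+(r-1)(g-1)+(r-2)+1=gr$ of them.

Suppose that $[F]_\beta$ is a unit. The quotient of $T_F^r$ by the vectors in 1 is free on the $b$'s, and $a_{\kappa,k}=Z_{i_kj_k}b_{\kappa,k}$ in it. The further quotient by the vectors in 2 is free on $b_0$, and $a_{\kappa,t(\kappa)}=\kappa(Z)b_0$ in it. So the quotient by all $gr$ vectors is $\mathcal O/P(F)\mathcal O$.

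If we only assume $[F]_\beta\ne0$, the same computation shows that the quotient of $T_F^r\otimes\mathbb C_p$ is $\mathbb C_p/P(F)\mathbb C_p$. If $[F]_\beta=0$, this quotient is non-zero because of the copy $\infty$.

The Grassmannian is irreducible, so some $F$ has $P(F)[F]_\beta\ne0$. Hence the $gr$ vectors are linearly independent. Let $W$ be the saturation of their span.

If $P(F)=0$, then the cokernel of $W\otimes\mathcal O\to T_F^r$ has positive rank, which gives a). If $[F]_\beta$ is a unit, then this cokernel is a quotient of $\mathcal O/P(F)\mathcal O$. With the trivial bound $ngr$ in the remaining case, this gives b). ∎

## §4. The basic techniques

**4.1. Previously known tools.**

**4.1.1. Reductivity and centres.** The group $G_{\mathbb Q_p}(A)$ is reductive ([Fa]). It contains the connected centre of $H_{A,\mathbb Q_p}$ ([Va2, Theorem 1.3.1]).

**4.1.2. Abelian motives.** For an abelian motive, the Mumford–Tate conjecture is independent of $p$ ([Co1]). If it holds for two abelian motives, then it holds for their direct sum ([Co2]).

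The factor $H_j$ is defective exactly when the conjecture fails for the motive of $\mathfrak h_j$. If no factor is defective, then $G_{\mathbb Q_p}(A)$ therefore maps onto $H^{\rm ad}_{A,\mathbb Q_p}$. By 4.1.1 the conjecture then holds for $A$. The converse is clear.

**4.1.3. Hodge–Tate periods.** Let $p$ be odd. The embeddings $\iota:\overline{\mathbb Q}\to\mathbb C_p$ form a torsor under $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$. Let $d\iota$ be its invariant probability measure.

Let $\omega_{A^\vee,\iota}$ be the $\mathcal O$-module of invariant differentials of the semi-abelian model of $A^\vee$ at $\iota$. The Hodge–Tate map
$$\alpha_\iota:L_A\otimes\mathcal O\to\omega_{A^\vee,\iota}$$
is functorial in $A$, and its cokernel is killed by $p$. This follows from [Far, Théorème II.1.1], applied to the Cartier dual of the finite part of the $p$-divisible group of that model. The Tate module of this dual is a quotient of $L_A\otimes\mathbb Z_p$ by the Weil pairing.

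Let $F_\iota(A)$ be the kernel of $\alpha_\iota\otimes\mathbb C_p$. It is the weight 1 space of the Hodge–Tate cocharacter $\mu_\iota$. This is a cocharacter of $G_{\mathbb Q_p}(A)_{\mathbb C_p}$ with weights $0$ and $1$, each of multiplicity $g$ ([Se]).

**4.1.4. The conjugacy class of $\mu_\iota$.** Let $\mu$ be a cocharacter of $H_{A,\overline{\mathbb Q}}$ which is conjugate to the Hodge cocharacter. Then $\mu_\iota$ is $H_A(\mathbb C_p)$-conjugate to $\iota(\mu)$.

Indeed, over $\overline{\mathbb Q}$ we can identify the Betti and de Rham realizations compatibly with the Hodge tensors, in such a way that $\mu$ splits the Hodge filtration. By [Bl], the $p$-adic comparison isomorphism at $\iota$ respects the Hodge tensors. Passing to graded pieces gives the assertion.

**4.2. Lemma.** *Identify $L_A$ with $L$, and let $W\subset L_p^r$ be a direct summand of rank $gr$. Let $A'$ be the quotient of $A^r$ by the image of $W$ in $A^r[p^n]$. Then*
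$$\Bigl|h(A')-r\,h(A)-\Bigl(\frac{ngr}2-\int\lambda_n(W,F_\iota(A))\,d\iota\Bigr)\log p\Bigr|\le gr\log p .$$

*Proof:* The Tate module of $A'$ is $L_p^r+p^{-n}W$, and the isogeny has degree $p^{ngr}$. Fix $\iota$ and put $F:=F_\iota(A)$. The dual isogeny gives an inclusion $\omega\subset\omega'$, where $\omega:=\omega_{(A^r)^\vee,\iota}$ and $\omega':=\omega_{A'^\vee,\iota}$.

The images of the two Hodge–Tate maps are $T:=T_F^r\subset\omega$ and $T':=T+p^{-n}\mathcal O\,\alpha_\iota(W)\subset\omega'$. By 4.1.3, both have colength at most $gr$.

Let $a_1,\dots,a_{gr}\in[0,\infty]$ be the valuations of the elementary divisors of $W\otimes\mathcal O\to T$. Then
$$\operatorname{length}(T'/T)=\sum_i\bigl(n-\min\{n,a_i\}\bigr)=ngr-\lambda_n(W,F).$$
So $\operatorname{length}(\omega'/\omega)$ differs from $ngr-\lambda_n(W,F)$ by at most $gr$. On the other hand, 2.2 a) for the dual isogeny gives
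$$h(A')=r\,h(A)-\frac{ngr}2\log p+\log p\int\operatorname{length}(\omega'/\omega)\,d\iota .$$
The Lemma follows. ∎

We return to the setting of 3.1, with $p$ as in 3.3. Let $\Gamma_n$ be the image of $\Gamma$ in $GL(L/p^nL)$. Note that $\lambda_n(W,\gamma F)$ depends on $W$ and $\gamma$ only through their classes modulo $p^n$.

**4.3. Proposition.** *Let $s,s_1,\dots,s_t\in S^\circ(\overline{\mathbb Q})$ be marked points, and assume that $s$ is not $p$-full. Then there is a direct summand $W\subset L_p^r$ of rank $gr$ such that for all $n\ge1$:*
$$\int\lambda_n(W,F_\iota(A_s))\,d\iota\ge\frac ng, \tag{6}$$
$$\frac1{t\,\#\Gamma_n}\sum_{k=1}^t\sum_{\gamma\in\Gamma_n}\int\lambda_n(W,\gamma F_\iota(A_{s_k}))\,d\iota\le\frac n{2g}. \tag{7}$$

*Proof:* Call a cocharacter $\nu$ of $H_{S,\mathbb C_p}$ *admissible* if its weights on $L\otimes\mathbb C_p$ are $0$ and $1$, each of multiplicity $g$. Its weight 1 space $F$ is then also called admissible. All Hodge–Tate periods of marked points of $S^\circ$ are admissible. Upper indices will denote weight spaces for the adjoint action of $\nu$.

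Put $G:=G_{\mathbb Q_p}(A_s)$. Let $\mathfrak g$ and $\mathfrak m$ be the Lie algebras of $G$ and $M$ over $\mathbb C_p$. Write $\operatorname{Lie}(H_S)\otimes\mathbb C_p=\mathfrak m\oplus\mathfrak z$, where $\mathfrak z$ is the centralizer of $\mathfrak m$. Let $\mathfrak k$ be the projection of $\mathfrak g$ to $\mathfrak m$. By assumption $\mathfrak k\ne\mathfrak m$.

Let $\Omega$ be the set of weight 1 spaces of those admissible cocharacters of $G_{\mathbb C_p}$ for which $\mathfrak k^{-1}\ne\mathfrak m^{-1}$.

**Step 1. We have $F_\iota(A_s)\in\Omega$ on a set of measure at least $1/g$.**

Choose a simple ideal $\mathfrak a$ of $\mathfrak m$ which is not contained in $\mathfrak k$. Suppose that $\mu_\iota$ acts non-trivially on $\mathfrak a$. Then $\mathfrak a^{-1}+[\mathfrak a^{-1},\mathfrak a^1]+\mathfrak a^1$ is a non-zero ideal, so it equals $\mathfrak a$.

As $G$ is reductive, $\dim\mathfrak k^1=\dim\mathfrak k^{-1}$. The same holds for $\mathfrak m$. So the equality $\mathfrak k^{-1}=\mathfrak m^{-1}$ would imply $\mathfrak k^1=\mathfrak m^1$, and then $\mathfrak a\subset\mathfrak k$. Therefore $F_\iota(A_s)\in\Omega$.

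By 4.1.4, $\mu_\iota$ acts non-trivially on $\mathfrak a$ exactly when $\mu$ acts non-trivially on the ideal $\iota^{-1}(\mathfrak a)$ of $\operatorname{Lie}(M)\otimes\overline{\mathbb Q}$. As $\iota$ varies, this ideal is uniformly distributed among the geometric simple factors of one $\mathbb Q$-simple factor of $M^{\rm ad}$. There are at most $g$ of these, as $M\subset Sp_{2g}$. By 3.1 b), $\mu$ acts non-trivially on at least one of them. This proves Step 1.

**Step 2. The elements of $\Omega$ span a small part of each $U_i$.**

Let $F$ be admissible, and put $q:=\dim\mathfrak m^{-1}\le g^2$. The stabilizer of $F$ in $M$ is parabolic, so $v(F)$ is a highest weight vector for $M$. Hence in (5) we have
$$v(F)=u(F)\otimes w(F)\in U_i\otimes N_i$$
for a single index $i$, with $u(F)$ and $w(F)$ primitive.

The rank of $U_i$ is the dimension of the span of $M\cdot v(F)$. This is the value at $m$ of the Hilbert function of the $q$-dimensional projective variety $M\cdot F$. So
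$$\operatorname{rk}U_i\ge\binom{m+q}q\ge\frac{m^q}{q!}.$$

Now let $F\in\Omega$. The line through $v(F)$ is stable under $\mathfrak g^0\oplus\mathfrak g^1$. So the span of $G(\mathbb C_p)\cdot v(F)$ is generated from $v(F)$ by $\mathfrak g^{-1}$. The algebra $\mathfrak z$ commutes with $\Gamma$, so it acts only on $N_i$. Therefore this span lies in $U'\otimes N_i$, where $U'$ is generated from $u(F)$ by $\mathfrak k^{-1}$.

The Lie algebra $\mathfrak k^{-1}$ is abelian of dimension at most $q-1$. The $(gm+1)$-th power of each of its elements acts as zero on $V\otimes\mathbb C_p$. Hence
$$\frac{\dim U'}{\operatorname{rk}U_i}\le\frac{(gm+1)^{q-1}\,q!}{m^q}\le\frac{(2g)^{g^2}(g^2)!}m=\frac1{4g\cdot4^g}.$$

Every cocharacter of $G_{\mathbb C_p}$ is conjugate to a cocharacter of a fixed maximal torus. So $\Omega$ is a union of at most $4^g$ orbits of $G(\mathbb C_p)$. Let $U_i'\subset U_i\otimes\mathbb C_p$ be the span of the vectors $u(F)$, for all $F\in\Omega$ of index $i$. We conclude that
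$$\dim U_i'\le\frac{\operatorname{rk}U_i}{4g}. \tag{8}$$

**Step 3. The equations of $\Omega$.**

Put $V':=\bigoplus_iU_i'\otimes N_i$. This is the smallest subspace of $V\otimes\mathbb C_p$ which contains $v(F)$ for all $F\in\Omega$ and is stable under the commutant of $\Gamma$. The description shows that $V'$ is stable under all automorphisms of the field $\mathbb C_p$ over $\mathbb Q_p$. So $V'$ is defined over $\mathbb Q_p$.

Let $I\subset\operatorname{Hom}(V,\mathbb Z_p)$ be the annihilator of $V'$. It is a direct summand, and all its elements vanish on $\Omega$.

Let $F$ be any admissible subspace, of index $i$. Call $\gamma\in\Gamma_1$ *bad* if $P(\gamma F)$ is a non-unit for every $P\in I$. Let a bar denote reduction to $\overline{\mathbb F}_p$. Then $\gamma$ is bad exactly when
$$\gamma\,\overline{u(F)}\in\overline{U_i'\cap U_i}.$$

By 3.3, $\overline{U_i}$ is a simple $\Gamma_1$-module. So it has a basis of the form $(\gamma_l\,\overline{u(F)})_l$. For each $\gamma$, (8) shows that a proportion of at most $1/(4g)$ of the elements $\gamma\gamma_l$ are bad. Averaging over $\gamma$, we see that the bad elements have proportion at most $1/(4g)$ in $\Gamma_1$.

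**Step 4. The choice of $W$.**

Keep $F$ fixed. Choose $\gamma\in\Gamma_1$, $P\in I$ and a basis $\beta$ of $L_p$ independently, according to the Haar measures. If $\gamma$ is not bad, then $P(\gamma F)$ is a non-unit with probability at most $1/p$.

The number $[\gamma F]_\beta$ is a unit exactly when $\beta_{g+1},\dots,\beta_{2g}$ map to a basis of $\overline{T_{\gamma F}}$. When these vectors are chosen one at a time, each has to avoid a proper subspace of $L/pL$ which contains the previous ones. So this condition fails with probability at most $g/p$.

As $p\ge8g^3r$, the mean of $\chi(P,\beta,\gamma F)$ is at most
$$\frac1{4g}+\frac1p+\frac{g^2r}p\le\frac1{2g}.$$

This bound holds for every admissible $F$. We now also average over $F=F_\iota(A_{s_k})$. By Fubini's theorem there is a pair $(P,\beta)$ for which the mean of $\chi(P,\beta,\gamma F_\iota(A_{s_k}))$ over $k$, $\gamma$ and $\iota$ is at most $1/(2g)$. As this mean is less than 1, $P$ takes a unit value somewhere.

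Let $W$ be attached to $(P,\beta)$ by Lemma 3.4. Part b) of that Lemma gives (7). Part a) and Step 1 give (6). ∎

**4.4. Theorem.** *Let $S\subset\mathcal M$ be irreducible and closed, of dimension $d\ge1$ and degree $D$. Let $p$ be as in 3.3, and let $B\ge1$. There is a hypersurface of degree at most $(De^B)^C$ which does not contain $S$, and which contains every $s\in S(\overline{\mathbb Q})$ with $h(A_s)\le B$ that is not $p$-full in $S$.*

*Proof:* Let $C_0=C_0(g)$ be a large constant, to be fixed below. Let $n$ be the least integer such that $n\ge C_0$ and $\Theta:=n\log p\ge C_0B$. By 3.3 we have
$$p^n\le(De^B)^C. \tag{9}$$

**Step 1. Coordinates.** Torsion points are Zariski dense in affine spaces. So there are linear forms $x_0,\dots,x_d$ whose coefficients are roots of unity and which have no common zero on the closure of $S$. The map $x:=(x_1/x_0,\dots,x_d/x_0)$ has degree $D$ on $S$. We have $h(x(s))\le h(s)+C$, and $h(s)-h(x(s))$ is bounded above in terms of $S$. In particular, by 2.2 b),
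$$h(A_s)\le B\quad\text{implies}\quad h(x(s))\le CB. \tag{10}$$

**Step 2. The quotients.** Let $Y$ be the connected étale cover of $S^\circ\setminus\{x_0=0\}$ whose points are the classes of markings modulo $p^n$. Its Galois group is $\Gamma_n$. So $x:Y\to\mathbb A^d$ has degree $\Delta\le Dp^{4g^2n}$.

A direct summand $W\subset L_p^r$ of rank $gr$ defines an abelian scheme over $Y$. Its fibre $A_{y,W}$ at a point $y$ over $s$ is the quotient of $A_s^r$ considered in 4.2. This scheme depends only on $W$ modulo $p^n$, and there are at most $p^{2g^2r^2n}$ such classes. For each class, 2.2 b) and c) give a morphism
$$\phi_W:Y\to\mathbb P^N,\qquad y\mapsto\bigl[(A_{y,W}\times A_{y,W}^\vee)^4\bigr].$$
It satisfies
$$|h(\phi_W(y))-k'\,h(A_{y,W})|\le C\log\bigl(2+h(\phi_W(y))\bigr), \tag{11}$$
where $N$ and $k'>0$ depend only on $g$.

The difference $h(A_{y,W})-r\,h(A_s)$ is bounded on $Y$, by 4.2. So there is an integer $c=c(g)$ such that $h(\phi_W(y))-c\,h(x(y))$ is bounded above. Thus Lemma 2.3 applies to each triple $(Y,x,\phi_W)$. Its open set $U$ does not depend on $\varepsilon$, by Step 1 of its proof.

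Choose a torsion point $\zeta$ which lies in all of these finitely many open sets. Let $\theta_W$ be the mean of $h\circ\phi_W$ on the fibre of $Y$ over $\zeta$. This fibre is the full preimage of finitely many points $s_1,\dots,s_t\in S^\circ(\overline{\mathbb Q})$, which we mark.

**Step 3. The deficit.** Let $s\in S^\circ(\overline{\mathbb Q})$ be a point which is not $p$-full, with $x_0(s)\ne0$ and $h(A_s)\le B$. Mark it, and let $y\in Y$ be the resulting point. Let $W$ be given by 4.3.

By 4.2 and (6),
$$h(A_{y,W})\le\Bigl(\frac{gr}2-\frac1g\Bigr)\Theta+rB+\frac{gr}n\Theta .$$
By 4.2 and (7), the mean of $h(A_{y',W})$ over the points $y'$ above $\zeta$ is at least
$$\Bigl(\frac{gr}2-\frac1{2g}\Bigr)\Theta-C-\frac{gr}n\Theta .$$
In both estimates the error terms are at most $C\Theta/C_0$, with $C$ independent of $C_0$.

For any $\eta>0$, the right side of (11) is at most $\eta\,h(\phi_W(y))+C(g,\eta)$. Take $\eta$ small in terms of $g$. We obtain constants $0<a_1<a_2$, depending only on $g$, such that for all large $C_0$,
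$$h(\phi_W(y))\le a_1\Theta\qquad\text{and}\qquad\theta_W\ge a_2\Theta. \tag{12}$$

**Step 4. The hypersurface.** Fix $\varepsilon>0$ with $(1+\varepsilon)a_1<a_2$. As $\Theta\ge C_0B$, we can fix $C_0$ so large that
$$a_2\Theta>(1+\varepsilon)a_1\Theta+C_1CB,$$
where $C$ is the constant of (10).

Apply Lemma 2.3 with $\theta'=a_1\Theta$ to every class $W$ with $\theta_W\ge a_2\Theta$, and multiply the resulting polynomials. By (10) and (12), the product vanishes at $x(s)$ for every $s$ as in Step 3. Its degree is at most $p^{2g^2r^2n}C_1\Delta^2$, which is at most $(De^B)^C$ by (9).

As $x$ is dominant, the homogenized product does not vanish on all of $S$. Multiplying it by $x_0$ and by the form of 3.2 gives the required hypersurface. ∎

## §5. Some conclusions

**5.1. The proof of Theorem 3.** Put $\mathcal S_0:=\{\mathcal M\}$. For each $S\in\mathcal S_i$ of positive dimension, let $p_S$ be the prime of 4.4, and intersect $S$ with the hypersurface of 4.4. Let $\mathcal S_{i+1}$ be the set of irreducible components of all these intersections. If $S$ is a point, take any prime as $p_S$. The point is $p_S$-full in $S$, as $M=1$.

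The dimension drops at each step, so there are at most $g(g+1)/2$ steps. Let $D_i$ be the sum of the degrees of the members of $\mathcal S_i$. Bézout's theorem gives
$$D_{i+1}\le D_i\,(D_ie^B)^C.$$
So $\mathcal S:=\bigcup_i\mathcal S_i$ has total degree at most $e^{CB}$.

Let $s$ satisfy $h(A_s)\le B$. Choose a member $S$ of $\mathcal S$ of least dimension which contains $s$. If $s$ were not $p_S$-full in $S$, then by 4.4 it would lie on a member of smaller dimension. ∎

**5.2. The upper bounds of Theorem 2.** Suppose that $s$ is $p$-full in $S$. By 3.1 c), the image of $H_{A_s}$ in $H_S^{\rm ad}=M^{\rm ad}\times H'$ maps onto both factors. So this image has trivial centre. The kernel of $H_{A_s}\to H_S^{\rm ad}$ is central. Hence the image is $H_{A_s}^{\rm ad}$.

Each $\mathbb Q$-simple factor of $M^{\rm ad}\times H'$ is therefore identified, as a quotient of $H_{A_s}^{\rm ad}$, with one of the $H_j$. Every $H_j$ occurs in this way.

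If $H_j$ is identified with a factor of $M^{\rm ad}$, then it is not defective, because $s$ is $p$-full. So the Hodge structure of a defective factor is that of a simple factor of $H'$. By 3.1 c), there are at most $g$ possibilities for it for each $S$.

Theorem 3 now gives a) for principally polarized varieties. For a general $A$, apply this case to $(A\times A^\vee)^4$. This variety has dimension $8g$, height $8h(A)$, and the same factors as $A$.

If $\dim S>0$, then $M^{\rm ad}\ne1$ by 3.1 d), so $A_s$ has a factor which is not defective. Hence a counterexample with simple adjoint group can be full only in a member of $\mathcal S$ of dimension zero. This gives b). ∎

**5.3. The proof of Theorem 1.** By 4.1.2 it is enough to show that no factor is defective.

Suppose that $H_j$ satisfies a). By Vasiu's shifting process ([Va1, 3.3.3 and 3.3.5], [Va2, §5]), the motive of $\mathfrak h_j$ is the adjoint motive of an abelian variety over $\overline{\mathbb Q}$ with adjoint pair $(H_j,X_j)$. The conjecture holds for that variety, so $H_j$ is not defective.

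Suppose that $H_j$ is defective. Hodge classes on abelian varieties are absolute Hodge ([De2]). So for each $\tau\in\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$, the conjugate of the motive of $\mathfrak h_j$ by $\tau$ is the motive of a defective factor of $A^\tau$. Also $h(A^\tau)=h(A)$. Theorem 2 a) gives $\deg(H_j)\le\exp(Ch^+(A))$, so $H_j$ does not satisfy b).

In the same way, the conjugates of a principally polarized counterexample with simple adjoint group are all counted by $N_g(h^+(A))$. Their number is the degree of the field of moduli. So the last assertion follows from Theorem 2 b). ∎

**5.4. The lower bound of Theorem 2.** Let $A$ be a principally polarized counterexample with simple adjoint group. Choose $E$ so that $A$ and all its endomorphisms are defined over $E$.

The group $G_{\mathbb Q_p}(A)$ contains the Hodge–Tate cocharacters, which are not scalar. So by Chebotarev's theorem some Frobenius element has two distinct eigenvalues. For all large primes $\ell$ it acts on $A[\ell]$ by a non-scalar matrix. Every line of $A[\ell]$ is an intersection of Lagrangian subspaces. Hence there is a Lagrangian subspace $K_\ell\subset A[\ell]$ which is not Galois stable.

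The quotient $A/K_\ell$ is again a principally polarized counterexample with simple adjoint group. By 2.2 a), its height is at most $h(A)+\frac g2\log\ell$.

Suppose that $A/K_\ell\cong A/K_{\ell'}$ with $\ell\ne\ell'$. Composing with an isogeny $A/K_{\ell'}\to A$ of $\ell'$-power degree, we get an endomorphism of $A$ whose kernel has $\ell$-part $K_\ell$. Then $K_\ell$ is Galois stable, which is a contradiction.

So these quotients are pairwise non-isomorphic. Counting the primes $\ell\le\exp(2(B-h(A))/g)$ gives $N_g(B)\ge e^{B/g}$ for all large $B$. ∎

**5.5. On the Sample.** As $H_S^{\rm ad}$ is simple, 3.1 d) gives $M^{\rm ad}=H_S^{\rm ad}$. The values $f(s)$ in the Sample have bounded height. Since $S$ is a curve and $f$ is not constant, the heights $h(s)$, and so the heights $h(A_s)$, are bounded as well.

By 4.4, all but finitely many of these points are $p$-full in $S$. At a $p$-full point, 5.2 shows that $H_{A_s}^{\rm ad}=H_S^{\rm ad}$ and that this factor is not defective. ∎
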